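\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{Forced order-size pairs and a conjecture of\\ Erd\H{o}s, F\"uredi, Rothschild and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m$ and $f$ be integers. We say that $(n,e)$ forces $(m,f)$ if every graph with $n$ vertices and $e$ edges has $m$ vertices inducing exactly $f$ edges. The forcing density $\sigma(m,f)$ is the upper limit, as $n\to\infty$, of the proportion of values $e$ for which this happens. Suppose that $f=\binom a2=\binom m2-\binom b2=c(m-c)$, and let $r+1$ be the least number of disjoint cliques having $m$ vertices and $f$ edges in total. In 1999, Erd\H{o}s, F\"uredi, Rothschild and S\'os conjectured that $\sigma(m,f)=1/r$. This is known for all $r$ except $3$ and $4$. We show that the conjecture fails in both remaining cases, for infinitely many pairs, and we determine $\sigma(m,f)$ for every pair in these cases. For instance, $\sigma(59,630)=1/2$ and $\sigma(38,325)=5/16$. For the second pair, the upper limit is not a limit.
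\end{abstract}

\section{Introduction and problem setting}

This paper concerns a question that belongs both to Tur\'an theory and to Ramsey theory: which numbers of edges in a large graph guarantee a small induced subgraph of prescribed order and size? Erd\H{o}s, F\"uredi, Rothschild and S\'os \cite{EFRS} began its systematic study. Later work includes \cite{AW,HMZ} for graphs and \cite{ABCW,We} for hypergraphs.

Our approach is taken from the paper of Caro, Hansberg and Montejano \cite{CHM} on balanceable and omnitonal graphs. A $2$-coloring of $K_n$ with many edges of each color contains one of a few highly regular patterns. They decide whether a configuration is forced by testing it on these patterns, and they prove that the test is necessary by realizing the patterns with the required number of edges.

We follow the same plan one level deeper. Here the unavoidable pattern is a union of large cliques, and such unions may realize too few edge numbers. We therefore determine which \emph{modifications} of the pattern are unavoidable in a graph whose number of edges the pattern cannot realize.

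\subsection{Notation}

We write $e(G)$ for the number of edges of a graph $G$ and $\alpha(G)$ for its independence number. A graph \emph{contains} another one if it has it as an induced subgraph. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. The disjoint union of $s$ copies of $K_t$ is $sK_t$, and $\vee$ denotes the join. By $R(p,q)$ we denote the least order that guarantees an independent $p$-set or a $q$-clique. The \emph{density} of a pair $(n,e)$, or of a graph with $n$ vertices and $e$ edges, is $e/\binom n2$.

For a class of graphs $\mathcal C$, let $\mathcal C(n)$ be the set of edge numbers of its $n$-vertex members. A class is \emph{hereditary} if it is closed under taking induced subgraphs. Cliques are allowed to be empty, and $\K_s$ is the class of disjoint unions of $s$ cliques.

\subsection{Problem setting}

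\noindent{\bf Forcing density}\\
A graph is \emph{$(m,f)$-free} if no $m$ of its vertices induce exactly $f$ edges.

\begin{defi}
Let $S_n(m,f)$ be the set of integers $0\le e\le\binom n2$ for which no graph with $n$ vertices and $e$ edges is $(m,f)$-free. Set
\[
\sigma_n(m,f)=\frac{|S_n(m,f)|}{\binom n2}\qquad\text{and}\qquad\sigma(m,f)=\limsup_{n\to\infty}\sigma_n(m,f).
\]
\end{defi}

Tur\'an's theorem gives $\sigma(m,0)=1/(m-1)$. It was shown in \cite{EFRS} that $\sigma(m,f)=1$ for five pairs and that $\sigma(m,f)\le 2/3$ for all others. He, Ma and Zhao \cite{HMZ} improved $2/3$ to the optimal value $1/2$.

Upper bounds come from the following observation. If $\mathcal C$ is hereditary and $f\notin\mathcal C(m)$, then all members of $\mathcal C$ are $(m,f)$-free, and so
\begin{equation}\label{eq:her}
\mathcal C(n)\cap S_n(m,f)=\emptyset .
\end{equation}

\noindent{\bf Special pairs}\\
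The infinite supply of pairs with positive forcing density found in \cite{EFRS} comes from a Diophantine condition.

\begin{defi}
A pair $(m,f)$ is \emph{special} if there are positive integers $a,b,c\le m$ with
\[
f=\binom a2=\binom m2-\binom b2=c(m-c).
\]
Its \emph{rank} is the least $r$ such that $f\in\K_{r+1}(m)$.
\end{defi}

Erd\H{o}s, F\"uredi, Rothschild and S\'os proved that a special pair of rank $r\ge1$ satisfies $\sigma(m,f)\ge1/r$, with equality if $r\ge9$. They expected equality to hold always.

\begin{conjecture}[\cite{EFRS}]\label{conj}
Every special pair of rank $r\ge1$ satisfies $\sigma(m,f)=1/r$.
\end{conjecture}

The case $r=1$ follows from the lower bound. He, Ma and Zhao \cite{HMZ} proved the conjecture for $r=2$ and for $r\ge5$. They left open the cases $r=3$ and $r=4$, on which we know of no later progress.

\subsection{Results}

We settle Conjecture \ref{conj}. It is false for $r=3$ and for $r=4$, and Theorem \ref{thm:main} gives the correct value for every special pair of these ranks. In rank $3$ the value is $1/3$ or $1/2$. In rank $4$ it is $1/4$, $13/48$ or $5/16$. An explicit finite test decides between the alternatives. Together with \cite{EFRS,HMZ}, this determines $\sigma(m,f)$ for all pairs covered by the conjecture.

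In Theorem \ref{thm:ex} we show that the pair $(59,630)$ has rank $3$ and forcing density $1/2$, and that the pair $(38,325)$ has rank $4$ and satisfies
\[
\sigma_n(38,325)=o(1)+\begin{cases}1/4&\text{if $n$ is odd,}\\ 13/48&\text{if $n\equiv0\pmod4$,}\\ 5/16&\text{if $n\equiv2\pmod4$.}\end{cases}
\]
Thus a positive forcing density need not be a unit fraction, and the upper limit in its definition need not be a limit. Theorem \ref{thm:inf} gives infinitely many counterexamples of each rank.

Section \ref{sec:st} describes the $(m,f)$-free graphs that contain three or four large anticomplete cliques. Section \ref{sec:ar} determines the edge numbers realized by unions of cliques and by their modifications. Section \ref{sec:main} combines the two, and Section \ref{sec:op} lists open problems. Equidistribution theorems from number theory enter only in Section \ref{sec:ar}. The lower bounds that refute the conjecture for the two pairs above do not depend on them.

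\section{Structural results}\label{sec:st}

\subsection{Unavoidable patterns}

The next theorem is due to Cutler and Mont\'agh \cite{CuMo}. See Fox and Sudakov \cite{FoSu} for sharp bounds and \cite[Theorem 2.1]{CHM} for a subquadratic version. The four graphs in it are the type-$A$ and type-$B$ colorings of \cite{CHM}.

\begin{theorem}\label{thm:pat}
Let $t\ge1$ and $\eps>0$. Every sufficiently large graph with density between $\eps$ and $1-\eps$ contains one of $K_t\cup\overline{K_t}$, $K_t\vee\overline{K_t}$, $K_{t,t}$ and $2K_t$.
\end{theorem}

For $t\ge m$, the three representations of $f$ in a special pair say exactly that none of the first three graphs is $(m,f)$-free. This leads to the following lemma, which recovers the bound $\sigma(m,f)\ge1/r$ of \cite{EFRS}.

\begin{lemma}\label{lem:cliques}
Let $(m,f)$ be special. There is $L=L(m)$ with the following property. For all $s\ge2$, $t\ge1$ and $\eps>0$, every sufficiently large $(m,f)$-free graph $G$ with density between $\eps$ and $\frac1{s-1}-\eps$ satisfies $\alpha(G)<L$ and contains $sK_t$.
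\end{lemma}

\begin{proof}
By the bipartite Ramsey theorem, we can choose $L\ge m$ so that any two disjoint sets of $L-1$ vertices have $m$-subsets that are complete or anticomplete to each other. By Theorem \ref{thm:pat}, $G$ contains $2K_L$, and hence a clique of order $L$. An independent set of order $L$ would share at most one vertex with this clique. Then $G$ would contain $K_m\cup\overline{K_m}$ or $K_m\vee\overline{K_m}$, which is impossible. Thus $\alpha(G)<L$.

The complement of $G$ has density at least $1-\frac1{s-1}+\eps$. By the Erd\H{o}s--Stone theorem \cite{ES}, $G$ has $s$ pairwise anticomplete sets of $R(L,t)$ vertices. Each of them includes a clique of order $t$.
\end{proof}

\subsection{Three cliques}

\begin{defi}
Start with three pairwise anticomplete cliques $X_1,X_2,X_3$ of arbitrary orders. The classes $\T_1,\dots,\T_5$ consist of the graphs obtained as follows:
\begin{itemize}
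\item[$\T_1$:] add a matching between $X_1$ and $X_2$;
\item[$\T_2$:] delete a matching inside $X_1$;
\item[$\T_3$:] add a clique $W$ that is complete to $X_1\cup X_2$ and anticomplete to $X_3$;
\item[$\T_4$:] add a clique $W$ that is complete to $X_1\cup X_2\cup X_3$;
\item[$\T_5$:] add at most one vertex, complete to $X_2\cup X_3$ and with any neighborhood in $X_1$.
\end{itemize}
The pair $(m,f)$ is \emph{$3$-rigid} if $f\in\T_i(m)$ for all $1\le i\le5$.
\end{defi}

All five classes are hereditary and include $\K_3$.

\begin{lemma}\label{lem:mixed}
Let $(m,f)$ be $3$-rigid and let $G$ be $(m,f)$-free. Let $Y_1,Y_2,Y_3$ be pairwise anticomplete cliques of $G$ with $|Y_2|,|Y_3|\ge2m$, and let $v$ be a vertex outside them. Then $v$ has fewer than $m$ neighbors or fewer than $m$ non-neighbors in $Y_1$.
\end{lemma}

\begin{proof}
Suppose not. Shrink $Y_2$ and $Y_3$ to $m$ vertices each, so that $v$ is complete or anticomplete to each of them. If $v$ is complete to both, then $G$ contains every $m$-vertex member of $\T_5$, a contradiction.

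Suppose that $v$ is complete to $Y_2$ and anticomplete to $Y_3$; the reverse case is symmetric. Take a member of $\T_1$ with $m$ vertices and $f$ edges, with clique orders $x_1,x_2,x_3$ and a matching of $j$ edges. We have $j\ge1$, since otherwise $G$ contains this graph. Select $v$, then $x_2-1$ vertices of $Y_2$, then $x_3$ vertices of $Y_3$, and finally $x_1$ vertices of $Y_1$ of which exactly $j$ are adjacent to $v$. These $m$ vertices induce $f$ edges, a contradiction.

Suppose finally that $v$ is anticomplete to both. Take a member of $\T_2$ with $m$ vertices and $f$ edges, and use the same notation. Again $j\ge1$, and so $j\le x_1/2\le x_1-1$. Select $v$, then $x_2$ vertices of $Y_2$, then $x_3$ vertices of $Y_3$, and finally $x_1-1$ vertices of $Y_1$ of which exactly $j$ are not adjacent to $v$. This gives the same contradiction.
\end{proof}

The Ramsey argument in Claim 2 below is of a kind familiar from the study of hereditary classes; see for example \cite{BBW}.

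\begin{theorem}\label{thm:three}
Let $(m,f)$ be $3$-rigid, let $L\ge1$ and put $t=10m^2$. There is $C=C(m,L)$ with the following property. Let $G$ be an $(m,f)$-free graph on $n$ vertices with $\alpha(G)<L$, which contains $3K_t$ and does not contain $4K_{4m}$. Then there are $n'$ and $e'\in\K_3(n')$ with $|n-n'|\le C$ and $|e(G)-e'|\le C$.
\end{theorem}

\begin{proof}
In this proof, ``bounded'' and $O(1)$ refer to bounds that depend only on $m$ and $L$. Let $X_1,X_2,X_3$ be pairwise anticomplete cliques of order $t$, and let $X$ be their union. For $v\notin X$, let $I(v)$ be the set of indices $i$ such that $v$ has fewer than $m$ non-neighbors in $X_i$. By Lemma \ref{lem:mixed}, $v$ has fewer than $m$ neighbors in $X_i$ whenever $i\notin I(v)$.

\medskip\noindent
\textit{Claim 1. Fewer than $2^{3t}R(L,4m)$ vertices $v\notin X$ have $|I(v)|\ne1$.}\\
Otherwise, there is a clique $W$ of $4m$ such vertices, all with the same neighborhood in $X$ and hence with the same index set $I$. Delete fewer than $m$ vertices from each $X_i$, so that $W$ becomes complete to $X_i$ for $i\in I$ and anticomplete to $X_i$ for $i\notin I$. If $|I|=0$, then $G$ contains $4K_{4m}$. If $|I|=2$ or $|I|=3$, then $G$ contains every $m$-vertex member of $\T_3$ or of $\T_4$, respectively. Each case is a contradiction. $\diamond$

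\medskip
Let $V_i=\{v\notin X: I(v)=\{i\}\}$. A \emph{defect} is a non-edge inside some $V_i$ or an edge between two different sets $V_i$.

\medskip\noindent
\textit{Claim 2. Every family of pairwise disjoint defects has bounded size.}\\
Let $u_1w_1,u_2w_2,\dots$ be a sufficiently long sequence of disjoint defects. By the pigeonhole principle, we may assume that all $u_i$ have the same neighborhood in $X$, and likewise all $w_i$. Say that $u_i\in V_p$ and $w_i\in V_q$ for all $i$.

Color each pair $i<j$ by the adjacencies of $u_iu_j$, $w_iw_j$, $u_iw_j$ and $w_iu_j$. By Ramsey's theorem, we may pass to a subsequence of length $\max\{2m,L\}$ on which this color is constant. Since $\alpha(G)<L$, the sets $U$ of all $u_i$ and $W$ of all $w_i$ are cliques. Delete fewer than $2m$ vertices from each of $X_1,X_2,X_3$, so that $U$ is complete to $X_p$ and anticomplete to the other two cliques, and the same holds for $W$ and $X_q$. Fix an index $k\notin\{p,q\}$.

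Suppose first that $u_iw_j$ is a defect for all $i<j$, or for all $i>j$. Then there are $m$-sets $U'\subseteq U$ and $W'\subseteq W$ between which every pair is a defect. If $p=q$, then $U',W',X_k$ are pairwise anticomplete, and $X_p$ is complete to $U'\cup W'$ and anticomplete to $X_k$. If $p\ne q$, then $X_p,W',X_k$ are pairwise anticomplete, and $U'$ is complete to $X_p\cup W'$ and anticomplete to $X_k$. In both cases $G$ contains every $m$-vertex member of $\T_3$, a contradiction.

Hence the pairs $u_iw_i$ are the only defects in $U\cup W$. Now $X_1\cup X_2\cup X_3\cup U\cup W$ induces three cliques with a matching added if $p\ne q$, and with a matching deleted if $p=q$. This graph contains every $m$-vertex member of $\T_1$ or of $\T_2$, respectively, a contradiction. $\diamond$

\medskip
Let $Z$ consist of $X$, the vertices counted in Claim 1, and the vertices of a maximal family of disjoint defects. Then $|Z|$ is bounded, and $G-Z$ is the union of the pairwise anticomplete cliques $V_i'=V_i\setminus Z$.

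\medskip\noindent
\textit{Claim 3. Each $z\in Z$ has fewer than $m$ neighbors or fewer than $m$ non-neighbors in each $V_i'$.}\\
Suppose that this fails for $i=1$, and let $Y_1\subseteq V_1'$ consist of $m$ neighbors and $m$ non-neighbors of $z$. From each of $X_2$ and $X_3$, remove the fewer than $2m^2$ vertices with a neighbor in $Y_1$, and remove $z$ if it is present. At least $2m$ vertices remain in each, which contradicts Lemma \ref{lem:mixed}. $\diamond$

\medskip
Let $n_i=|V_i'|$, and let $\lambda_i$ be the number of vertices of $Z$ with fewer than $m$ non-neighbors in $V_i'$. By Claim 3,
\[
e(G)=\sum_{i=1}^3\left(\binom{n_i}2+\lambda_in_i\right)+O(1)=\sum_{i=1}^3\binom{n_i+\lambda_i}2+O(1).
\]
Since $\sum_i(n_i+\lambda_i)=n+O(1)$, the theorem follows.
\end{proof}

\subsection{Four cliques}

With four cliques, we need to consider only a single faulty edge or vertex.

\begin{defi}
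Start with four pairwise anticomplete cliques $X_1,\dots,X_4$ of arbitrary orders. The class $\Q_+$ is obtained by adding at most one edge, and the class $\Q_-$ by deleting at most one edge. For $j\in\{0,2,3,4\}$, the class $\Q_j$ is obtained by adding at most one vertex, which is complete to $X_i$ for $i\le j$ and anticomplete to $X_i$ for $i>j$. The pair $(m,f)$ is \emph{$4$-rigid} if $f\in\Q(m)$ for each of these six classes $\Q$.
\end{defi}

All six classes are hereditary and include $\K_4$.

\begin{theorem}\label{thm:four}
Let $(m,f)$ be $4$-rigid. If $G$ is $(m,f)$-free and contains $4K_{4m}$, then $G\in\K_4$.
\end{theorem}

\begin{proof}
Let $X_1,\dots,X_4$ be pairwise anticomplete cliques of order $4m$, and let $v$ be a vertex outside them. Call $I\subseteq\{1,2,3,4\}$ \emph{admissible} if $v$ has at least $m$ neighbors in $X_i$ for all $i\in I$ and at least $m$ non-neighbors in $X_i$ for all $i\notin I$. There is at least one admissible set. An admissible set of size $j\ne1$ would show that $G$ contains every $m$-vertex member of $\Q_j$. Hence all admissible sets are singletons.

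In particular, $v$ cannot have both $m$ neighbors and $m$ non-neighbors in the same $X_i$, for then we could change the size of an admissible set by one. So there is an index $i(v)$ such that $v$ has fewer than $m$ non-neighbors in $X_{i(v)}$ and fewer than $m$ neighbors in each of the other three cliques. For $v\in X_i$, set $i(v)=i$.

Take any two vertices $u,v$ of $G$. By deleting at most $2m$ vertices from each $X_i$, we can arrange that $u$ and $v$ lie outside the four cliques, and that each of them is complete to the clique with its own index and anticomplete to the other three. If $i(u)=i(v)$ and $uv$ is a non-edge, then $G$ contains every $m$-vertex member of $\Q_-$. If $i(u)\ne i(v)$ and $uv$ is an edge, then $G$ contains every $m$-vertex member of $\Q_+$. Both are impossible. Thus $u$ and $v$ are adjacent exactly when $i(u)=i(v)$.
\end{proof}

\section{Edge numbers of the patterns}\label{sec:ar}

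The connection between unions of cliques and sums of squares was already used in \cite{EFRS,HMZ}. We combine it with two equidistribution theorems. Duke \cite{Du} proved them for square-free $N$ and fundamental $d$. The general statements are in \cite{DS} and \cite{CU}, respectively.

\begin{theorem}\label{thm:duke}
\mbox{}
\begin{itemize}
\item[(i)] As $N\to\infty$ with $N\not\equiv0,4,7\pmod8$, the points $(u,v,w)/\sqrt N$, where $u,v,w$ are integers with $u^2+v^2+w^2=N$, become equidistributed on the unit sphere.
\item[(ii)] As $d\to-\infty$ with $d\equiv0,1\pmod4$, the roots in the upper half-plane $\mathbb H$ of the primitive positive definite integral binary quadratic forms of discriminant $d$ become equidistributed in $\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$ with respect to the hyperbolic measure.
\end{itemize}
\end{theorem}

We use only the following consequences. Along any sequence of values $N$ as in (i), we can choose solutions whose directions converge to a prescribed unit vector. Along any sequence of values $d$ as in (ii), we can choose integers with $B^2-4AC=d$ such that $(A,B,C)/\sqrt{|d|}$ converges to a prescribed point of the surface $\{(x,y,z):y^2-4xz=-1,\ x>0\}$. Indeed, taking the root identifies this surface with $\mathbb H$, and $\mathrm{SL}_2(\mathbb Z)$ acts on integral forms without changing the discriminant.

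\subsection{Three cliques}

Unions of three cliques realize almost no edge numbers. In contrast, each of their five modifications realizes all edge numbers in the range that concerns us.

\begin{lemma}\label{lem:K3}
If $e\in\K_3(n)$, then $(6e+3n-n^2)/2=u^2+uv+v^2$ for some integers $u,v$. In particular, this number is not congruent to $2$ modulo $4$. Moreover, $|\K_3(n)|=o(n^2)$.
\end{lemma}

\begin{proof}
For clique orders $x_1,x_2,x_3$, we have $\sum x_i^2=2e+n$, and the identity holds with $u=x_1-x_2$ and $v=x_2-x_3$. Every prime $p\equiv2\pmod3$, including $p=2$, divides a nonzero value of $u^2+uv+v^2$ to an even power. The reciprocals of these primes have divergent sum, so the values of the form have density zero. The values that occur here are at most $n^2$.
\end{proof}

\begin{lemma}\label{lem:T}
Let $\eps>0$ and let $n$ be sufficiently large. If $(n,e)$ has density between $\frac13+\eps$ and $\frac12-\eps$, then $e\in\T_i(n)$ for all $1\le i\le5$.
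\end{lemma}

\begin{proof}
By compactness, it suffices to prove the conclusion for all late terms of a sequence of pairs $(n,e)$ in which $n\to\infty$ and the density tends to some $\gamma\in(\frac13,\frac12)$.

\medskip\noindent
\emph{The classes $\T_1$, $\T_2$ and $\T_5$.} Let $g(z)$ be the number of edges in a union of three cliques on $n$ vertices, where one clique has order $z$ and the other two have orders differing by at most one. As $z$ goes from $n/3$ to $2n/3$, the density goes from $\frac13+o(1)$ to $\frac12+o(1)$, and each step changes $g$ by at most $n$. Hence some $z$ in this range satisfies $g(z)\le e<g(z)+n$.

Moving $j$ vertices from the smaller of the two balanced cliques to the larger one adds $j^2$ or $j^2+j$ edges. Two consecutive values $j\le\sqrt n+1$ therefore give numbers $e^-\le e\le e^+$ with $e^+-e^-=O(\sqrt n)$. Both are realized by three cliques, each of order at least $n/7$. Adding a matching of $e-e^-$ edges gives $e\in\T_1(n)$. Deleting a matching of $e^+-e$ edges gives $e\in\T_2(n)$.

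For $\T_5$, construct $e^-$ for the pair $(n+1,e)$. Identify a vertex of the second clique with a vertex of the third, and join the resulting vertex to $e-e^-$ vertices of the first clique.

\medskip\noindent
\emph{The class $\T_3$.} The $n$-vertex member whose cliques $X_1,X_2,X_3$ have orders $x,y,z$ has $\binom{n-z}2+\binom z2-xy$ edges. This number equals $e$ exactly when
\[
(n-2z)^2-4xy=d,\qquad\text{where } d=4e+2n-n^2 .
\]
Here $d\equiv0,1\pmod4$ and $d/n^2\to2\gamma-1<0$. Define $\rho>0$ by $\frac19-4\rho^2=2\gamma-1$. Then $\rho<\frac13$. By Theorem \ref{thm:duke}(ii), there are integers with $B^2-4AC=d$ and $(A,B,C)/n\to(\rho,\frac13,\rho)$. Since $B\equiv d\equiv n\pmod2$, we can take $x=A$, $y=C$ and $z=(n-B)/2$. These integers are positive, and $(x+y+z)/n\to2\rho+\frac13<1$.

\medskip\noindent
\emph{The class $\T_4$.} The member whose cliques $X_1,X_2,X_3$ have orders $x,y,z$ has $xy+yz+zx$ non-edges. Put $d=-4\left(\binom n2-e\right)$ and $\rho=\sqrt{(1-\gamma)/6}<\frac13$. There are integers with $B^2-4AC=d$ and $(A,B,C)/n\to(2\rho,2\rho,2\rho)$. As $B$ is even, we can take $z=B/2$, $x=A-z$ and $y=C-z$. Then $xy+yz+zx=AC-z^2=\binom n2-e$, and each of $x,y,z$ is $(\rho+o(1))n$. In particular, $x+y+z<n$.
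\end{proof}

\subsection{Four cliques}

Put $M(n,e)=8e+4n-n^2$. We call $(n,e)$ \emph{obstructed} if $M(n,e)=4^k(8\ell+7)$ for some integers $k,\ell\ge0$. If $n$ is odd, then $M(n,e)\equiv3\pmod8$. If $n$ is even, then $M(n,e)/4=2e+n-n^2/4$ runs through consecutive integers of the same parity as $n/2$.

Consequently, among the values $e$ with density in a fixed subinterval of $(\frac14,1)$, the proportion for which $(n,e)$ is obstructed is $\theta_n+o(1)$, where
\begin{equation}\label{eq:theta}
\theta_n=\begin{cases}0&\text{if $n$ is odd,}\\ \frac14&\text{if $n\equiv2\pmod4$,}\\ \sum_{k\ge1}\frac{2}{8\cdot4^k}=\frac1{12}&\text{if $n\equiv0\pmod4$.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:K4}
\mbox{}
\begin{itemize}
\item[(i)] If $(n,e)$ is obstructed, then $e\notin\K_4(n)$.
\item[(ii)] For every $\eps>0$ there is $N_0$ with the following property. Suppose that $(n,e)$ has density between $\frac14+\eps$ and $\frac12-\eps$, and that $M(n,e)=4^kN$ with $N\ge N_0$ and $N\not\equiv0,4,7\pmod8$. Then $(n,e)$ is realized by a union of four cliques, each of order at least $2$.
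\end{itemize}
In particular, $\K_4(n)$ includes all but $O(\log n)$ of the values $e$ in this range for which $(n,e)$ is not obstructed.
\end{lemma}

\begin{proof}
Real numbers $x_1,\dots,x_4$ with sum $n$ correspond bijectively to real triples $(u,v,w)$ through
\[
(x_1,x_2,x_3,x_4)=\tfrac14(n+u+v+w,\ n+u-v-w,\ n-u+v-w,\ n-u-v+w).
\]
We have $4\sum x_i^2=n^2+u^2+v^2+w^2$. Hence $\sum x_i(x_i-1)/2=e$ if and only if $u^2+v^2+w^2=M(n,e)$. If the $x_i$ are integers, then so are $u,v,w$. No number $4^k(8\ell+7)$ is a sum of three squares, which proves (i).

For (ii), it suffices to consider a sequence in which $N\to\infty$ and the density tends to some $\gamma\in(\frac14,\frac12)$. Then $n\to\infty$ and $M(n,e)/n^2\to4\gamma-1$. Apply Theorem \ref{thm:duke}(i) to $N$ and multiply the solution by $2^k$. This gives integers with
\[
u^2+v^2+w^2=M(n,e)\qquad\text{and}\qquad(u,v,w)/n\to(\sqrt{4\gamma-1},0,0).
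\]
If $n$ is odd, then $u,v,w$ are odd. Replacing $w$ by $-w$ if necessary, we get $4\mid n+u+v+w$. If $n$ is even, then $u,v,w$ are even and $(u+v+w)/2\equiv M(n,e)/4\equiv n/2\pmod2$, so again $4\mid n+u+v+w$. In both cases $u,v,w$ have the same parity, so all four $x_i$ are integers. Finally, $x_i/n\to(1\pm\sqrt{4\gamma-1})/4>0$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $\eps>0$ and let $n$ be sufficiently large. If $(n,e)$ has density between $\frac14+\eps$ and $\frac12-\eps$, then $e\in\Q(n)$ for each of the classes $\Q=\Q_+,\Q_-,\Q_0,\Q_2,\Q_3,\Q_4$.
\end{lemma}

\begin{proof}
We may assume that $e\notin\K_4(n)$. By Lemma \ref{lem:K4}(ii), $n$ is even and $N=M(n,e)/4$ is congruent to $0$, $4$ or $7$ modulo $8$. Since $N\equiv n/2\pmod2$, either $N\equiv n\equiv0\pmod4$, or $N\equiv7\pmod8$ and $n\equiv2\pmod4$. In both cases, each of the numbers
\[
M(n,e\pm1)/4=N\pm2\qquad\text{and}\qquad M(n+2,e)/4=N+1-n
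\]
is congruent to $1$ or $2$ modulo $4$. Also, $n-1$, $n+1$ and $n+3$ are odd. So Lemma \ref{lem:K4}(ii), applied with $\eps/2$, shows that each of the pairs $(n,e\pm1)$ and $(n+j-1,e)$, for $j\in\{0,2,3,4\}$, is realized by four cliques of order at least $2$.

Adding or deleting one edge deals with $\Q_+$ and $\Q_-$. Adding an isolated vertex deals with $\Q_0$. For $j\ge2$, choose one vertex in each of the first $j$ cliques and identify these $j$ vertices. The result is a member of $\Q_j$ with $n$ vertices and $e$ edges.
\end{proof}

\section{Forcing densities of special pairs}\label{sec:main}

\subsection{Ranks three and four}

We first dispose of the densities above $\frac12$.

\begin{lemma}\label{lem:half}
If $(m,f)$ is a special pair of rank at least $2$ and $e\ge\binom n2-\lfloor n^2/4\rfloor$, then $e\notin S_n(m,f)$.
\end{lemma}

\begin{proof}
Note that $m\ge3$, and put $\bar f=\binom m2-f=\binom b2$. We claim that $\bar f>m^2/4$. Suppose not. Since also $f=c(m-c)\le m^2/4$, we get $\min\{f,\bar f\}\ge m(m-2)/4$ and $|f-\bar f|\le m/2$.

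If $f=\bar f$, then $K_c\cup K_{m-c}$ has $f$ edges, which contradicts the assumption on the rank. So $a\ne b$, and $h=\min\{a,b\}$ satisfies $h\le|f-\bar f|\le m/2$. But then $\min\{f,\bar f\}=\binom h2\le m(m-2)/8$, a contradiction.

By the claim, every graph with bipartite complement is $(m,f)$-free. Such graphs realize all the stated values of $e$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(m,f)$ be a special pair of rank $r\in\{3,4\}$, let $\theta_n$ be as in \eqref{eq:theta}, and let $n\to\infty$.
\begin{itemize}
\item[(i)] If $r=3$, then $\sigma_n(m,f)\to\frac12$ when $(m,f)$ is $3$-rigid, and $\sigma_n(m,f)\to\frac13$ otherwise.
\item[(ii)] If $r=4$ and $(m,f)$ is not $4$-rigid, then $\sigma_n(m,f)\to\frac14$.
\item[(iii)] If $r=4$ and $(m,f)$ is $4$-rigid, then
\[
\sigma_n(m,f)=o(1)+\begin{cases}\frac14+\frac{\theta_n}{4}&\text{if $(m,f)$ is $3$-rigid,}\\[2pt] \frac14+\frac{\theta_n}{12}&\text{otherwise.}\end{cases}
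\]
Hence $\sigma(m,f)=\frac5{16}$ in the first case and $\sigma(m,f)=\frac{13}{48}$ in the second.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\eps>0$, and disregard the $O(\eps n^2)$ values of $e$ whose density is within $\eps$ of $0$, $\frac14$, $\frac13$ or $\frac12$. At the end we let $\eps\to0$. We say that $e$ is \emph{forced} if $e\in S_n(m,f)$.

By Lemma \ref{lem:half}, no value of density above $\frac12$ is forced. Every value of density below $\frac1r$ is forced. Indeed, by Lemma \ref{lem:cliques}, an $(m,f)$-free graph of this density would contain $(r+1)K_m$, whereas $f\in\K_{r+1}(m)$.

For densities in $(\frac13,\frac12)$ we have the following alternative.
\begin{itemize}
\item[(a)] If $(m,f)$ is not $3$-rigid, then no value in this range is forced. This follows from \eqref{eq:her} and Lemma \ref{lem:T}.
\item[(b)] If $(m,f)$ is $3$-rigid, then, for all but $o(n^2)$ values $e$ in this range, every $(m,f)$-free graph with $n$ vertices and $e$ edges contains $4K_{4m}$. Indeed, Lemma \ref{lem:cliques} with $s=3$ shows that Theorem \ref{thm:three} applies to any such graph without $4K_{4m}$. Its edge number is then within $C$ of an element of $\bigcup_{|n'-n|\le C}\K_3(n')$, and this union has size $o(n^2)$ by Lemma \ref{lem:K3}.
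\end{itemize}

\noindent\emph{Case 1: $r=3$.} Since $f\in\K_4(m)$, no $(m,f)$-free graph contains $4K_{4m}$. Thus (a) and (b) give (i).

\medskip\noindent\emph{Case 2: $r=4$ and $(m,f)$ is not $4$-rigid.} By \eqref{eq:her} and Lemma \ref{lem:Q}, no value with density in $(\frac14,\frac12)$ is forced. This gives (ii).

\medskip\noindent\emph{Case 3: $r=4$ and $(m,f)$ is $4$-rigid.} We have $f\notin\K_4(m)$. By \eqref{eq:her} and Lemma \ref{lem:K4}, only $o(n^2)$ unobstructed values with density in $(\frac14,\frac12)$ are forced.

Now let $(n,e)$ be obstructed. By Theorem \ref{thm:four} and Lemma \ref{lem:K4}(i), no $(m,f)$-free graph with $n$ vertices and $e$ edges contains $4K_{4m}$. If the density lies in $(\frac14,\frac13)$, then Lemma \ref{lem:cliques} with $s=4$ shows that $e$ is forced. These values contribute $\theta_n/12$ to $\sigma_n(m,f)$. By (a) and (b), the obstructed values with density in $(\frac13,\frac12)$ contribute a further $\theta_n/6$ if $(m,f)$ is $3$-rigid, and nothing otherwise. This gives (iii).
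\end{proof}

For large $m$, the rigidity conditions are decided by the density of $(m,f)$, provided that it stays away from $\frac14$, $\frac13$ and $\frac12$.

\begin{corollary}\label{cor:large}
Let $\eps>0$, and let $(m,f)$ be a special pair of rank $r$ and density $\varphi$, where $m$ is sufficiently large in terms of $\eps$.
\begin{itemize}
\item[(i)] If $\frac13+\eps\le\varphi\le\frac12-\eps$, then $\sigma(m,f)=\frac12$ when $r=3$, and $\sigma(m,f)=\frac5{16}$ when $r=4$.
\item[(ii)] If $\frac14+\eps\le\varphi\le\frac13-\eps$ and $r=4$, then $\sigma(m,f)=\frac{13}{48}$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Lemmas \ref{lem:T} and \ref{lem:Q} with $(n,e)=(m,f)$. The pair is $4$-rigid in both cases, and it is $3$-rigid in case (i). In case (ii) it is not $3$-rigid, because every $m$-vertex member of $\T_1$ has density at least $\frac13-o(1)$. Now use Theorem \ref{thm:main}.
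\end{proof}

\subsection{Counterexamples}

\begin{theorem}\label{thm:ex}
The pair $(59,630)$ is special of rank $3$, and $\sigma(59,630)=\frac12$. The pair $(38,325)$ is special of rank $4$, and $\sigma_n(38,325)=\frac14+\frac{\theta_n}4+o(1)$. In particular, $\sigma(38,325)=\frac5{16}$.
\end{theorem}

\begin{proof}
Both pairs are special, since
\[
630=\binom{36}2=\binom{59}2-\binom{47}2=14\cdot45,\qquad 325=\binom{26}2=\binom{38}2-\binom{28}2=13\cdot25.
\]
The following table shows that both are $3$-rigid. Each entry gives the orders of $X_1,X_2,X_3$ and the modification.
\begin{center}
\begin{tabular}{c|l|l}
&$(m,f)=(59,630)$&$(m,f)=(38,325)$\\\hline
$\T_1$&$(25,24,10)$, $9$ edges added&$(23,12,3)$, $3$ edges added\\
$\T_2$&$(25,25,9)$, $6$ edges deleted&$(24,10,4)$, $2$ edges deleted\\
$\T_3$&$(23,11,23)$, $|W|=2$&$(6,3,18)$, $|W|=11$\\
$\T_4$&$(23,23,12)$, $|W|=1$&$(17,12,6)$, $|W|=3$\\
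$\T_5$&$(23,23,12)$, $23$ neighbors in $X_1$&$(22,12,3)$, $10$ neighbors in $X_1$
\end{tabular}
\end{center}

For $(59,630)$, the number in Lemma \ref{lem:K3} is $238\equiv2\pmod4$, so $630\notin\K_3(59)$. Cliques of orders $30,19,7,3$ show that $630\in\K_4(59)$. Hence the rank is $3$.

For $(38,325)$, we have $M(38,325)=4\cdot327$ and $327\equiv7\pmod8$, so $325\notin\K_4(38)$. The following orders of $X_1,\dots,X_4$, with the edge or vertex modification carried out in each case, show that the pair is $4$-rigid.
\begin{center}
\begin{tabular}{cl@{\qquad}cl@{\qquad}cl}
$\Q_+$:&$(25,6,4,3)$&$\Q_-$:&$(25,6,5,2)$&$\Q_0$:&$(25,7,3,2)$\\
$\Q_2$:&$(23,9,3,2)$&$\Q_3$:&$(23,7,6,1)$&$\Q_4$:&$(23,8,4,2)$
\end{tabular}
\end{center}
Since $\Q_0\subseteq\K_5$, the rank is $4$. Theorem \ref{thm:main} completes the proof.
\end{proof}

To obtain infinite families, we solve the first two conditions for a special pair by linear polynomials and the third one by a Pell equation. This device is taken from \cite{EFRS,HMZ}.

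\begin{theorem}\label{thm:inf}
There are infinitely many special pairs of rank $3$ with $\sigma(m,f)=\frac12$, and infinitely many special pairs of rank $4$ with $\sigma(m,f)=\frac5{16}$.
\end{theorem}

\begin{proof}
If $f>0$ and $m^2-4f=y^2$ for an integer $y\ge0$, then $f=c(m-c)$ with the positive integer $c=(m-y)/2$.

\medskip\noindent\emph{Rank $3$.} For $k\ge0$, define integers $x,y$ by
\[
x+y\sqrt7=(82+31\sqrt7)(127+48\sqrt7)^k.
\]
Then $x^2-7y^2=-3$ and $x\equiv12\pmod{14}$, so $t=(x+2)/7$ is an even integer. Put $m=5t-1$ and $f=\binom{3t}2$. We have
\[
f=\binom m2-\binom{4t-1}2\qquad\text{and}\qquad m^2-4f=7t^2-4t+1=y^2,
\]
so $(m,f)$ is special. The number in Lemma \ref{lem:K3} is $t^2+8t-2\equiv2\pmod4$, so $f\notin\K_3(m)$. The density tends to $\frac9{25}\in(\frac13,\frac12)$, and $m$ is odd. Thus Lemma \ref{lem:K4}(ii) gives $f\in\K_4(m)$ for large $k$. The rank is then $3$, and Corollary \ref{cor:large} applies.

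\medskip\noindent\emph{Rank $4$.} For $k\ge0$, define integers $x,y$ by
\[
y+x\sqrt{41}=(12+2\sqrt{41})(2049+320\sqrt{41})^k.
\]
Then $y^2-41x^2=-20$, and $t=x-2$ is divisible by $8$. Put $m=29t+38$ and $f=\binom{20t+26}2$. We have
\[
f=\binom m2-\binom{21t+28}2\qquad\text{and}\qquad m^2-4f=41(t+2)^2-20=y^2,
\]
so $(m,f)$ is special. Moreover, $M(m,f)/4=2f+m-m^2/4\equiv2+6-1=7\pmod8$, so $f\notin\K_4(m)$. The density tends to $\frac{400}{841}\in(\frac13,\frac12)$. Thus Lemma \ref{lem:Q} gives $f\in\Q_0(m)\subseteq\K_5(m)$ for large $k$. The rank is then $4$, and Corollary \ref{cor:large} applies.
\end{proof}

\section{Open problems and further research}\label{sec:op}

We have not exhibited a pair for which the second alternative of Theorem \ref{thm:main}(iii) holds. Corollary \ref{cor:large}(ii) offers a Diophantine route to one.

\begin{problem}
Is there a special pair with $\sigma(m,f)=13/48$?
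\end{problem}

The sequence $\sigma_n(m,f)$ need not converge, but in all the cases treated here it converges along each residue class modulo $4$.

\begin{problem}
Does every pair $(m,f)$ admit a modulus $q$ such that $\sigma_n(m,f)$ converges along each residue class modulo $q$?
\end{problem}

Our arguments use the three identities of a special pair only to exclude three of the four patterns in Theorem \ref{thm:pat}, and to handle densities above $\frac12$. For other pairs, one would have to study the unavoidable modifications of those three patterns as well. Since the patterns themselves realize few edge numbers, positive forcing density may be much more common than the known examples suggest.

\begin{problem}
Do the pairs $(m,f)$ with $\sigma(m,f)>0$ form a positive proportion of all pairs?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABCW} M. Axenovich, J. Balogh, F. C. Clemen and L. Weber, Unavoidable order-size pairs in hypergraphs -- positive forcing density, arXiv:2208.06626.

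\bibitem{AW} M. Axenovich and L. Weber, Absolutely avoidable order-size pairs for induced subgraphs, \emph{J. Comb.} 15 (2024).

\bibitem{BBW} J. Balogh, B. Bollob\'as and D. Weinreich, The speed of hereditary properties of graphs, \emph{J. Combin. Theory Ser. B} 79 (2000), 131--156.

\bibitem{CHM} Y. Caro, A. Hansberg and A. Montejano, Unavoidable chromatic patterns in $2$-colorings of the complete graph, \emph{J. Graph Theory} 97 (2021), 123--147.

\bibitem{CU} L. Clozel and E. Ullmo, \'Equidistribution des points de Hecke, in \emph{Contributions to Automorphic Forms, Geometry, and Number Theory}, Johns Hopkins Univ. Press, 2004, 193--254.

\bibitem{CuMo} J. Cutler and B. Mont\'agh, Unavoidable subgraphs of colored graphs, \emph{Discrete Math.} 308 (2008), 4396--4413.

\bibitem{Du} W. Duke, Hyperbolic distribution problems and half-integral weight Maass forms, \emph{Invent. Math.} 92 (1988), 73--90.

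\bibitem{DS} W. Duke and R. Schulze-Pillot, Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids, \emph{Invent. Math.} 99 (1990), 49--57.

\bibitem{EFRS} P. Erd\H{o}s, Z. F\"uredi, B. L. Rothschild and V. T. S\'os, Induced subgraphs of given sizes, \emph{Discrete Math.} 200 (1999), 61--77.

\bibitem{ES} P. Erd\H{o}s and A. H. Stone, On the structure of linear graphs, \emph{Bull. Amer. Math. Soc.} 52 (1946), 1087--1091.

\bibitem{FoSu} J. Fox and B. Sudakov, Unavoidable patterns, \emph{J. Combin. Theory Ser. A} 115 (2008), 1561--1569.

\bibitem{HMZ} J. He, J. Ma and L. Zhao, Improvements on induced subgraphs of given sizes, arXiv:2101.03898.

\bibitem{We} L. Weber, Absolutely avoidable order-size pairs in hypergraphs, arXiv:2205.15197.

\end{thebibliography}

\end{document}
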